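\documentclass{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Products of normal subsets]{A simple proof of the covering theorem of Mar\'oti and Pyber for finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'oti and Pyber proved that normal subsets $S_{1}, \ldots , S_{k}$ of a non-abelian finite simple group $G$ have product $G$ once $\prod_{i=1}^{k} |S_{i}| \geq |G|^{c}$, where $c$ is an absolute constant. We give a direct proof. It does not use the diameter bound of Liebeck and Shalev, which it therefore reproves, and it uses no characters for alternating groups of large degree or for classical groups of large rank.
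\end{abstract}
\maketitle

\section{Introduction}

A subset of a group is called normal if it is invariant under conjugation. Let $G$ be a non-abelian finite simple group. Liebeck and Shalev \cite[Theorem 1.1]{LS} showed that a normal subset $S$ of $G$ with $|S| > 1$ satisfies $S^{k} = G$ as soon as $|S|^{k} \geq |G|^{c}$, for an absolute constant $c$. Gill, Pyber and Szab\'o \cite[Conjecture 2]{GPSz} conjectured that the $k$ factors need not be equal. Mar\'oti and Pyber \cite[Theorem 1.2]{MP} confirmed this.

\begin{theorem}[Mar\'oti, Pyber]
\label{main}
There is an absolute constant $c$ with the following property. If $G$ is a non-abelian finite simple group and $S_{1}, \ldots , S_{k}$ are normal subsets of $G$ with $\prod_{i=1}^{k} |S_{i}| \geq |G|^{c}$, then $S_{1} \cdots S_{k} = G$.
\end{theorem}

Earlier, Rodgers \cite{R} had treated conjugacy classes of symmetric groups, and Rodgers and Saxl \cite{RS} those of special linear groups. For groups of Lie type of bounded rank the statement follows from \cite{GS}, and also from \cite{GPSz}. The difficulty lies in the groups of unbounded rank.

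The proof in \cite{MP} uses the Liebeck--Shalev theorem, through a growth estimate from \cite{GPSSz}, to reach sets of size close to $|G|$. It then applies bounds on class numbers, the theorem of Rodgers, the character bounds of Guralnick, Larsen and Tiep \cite{GLT}, and an estimate for character degrees from \cite{LS2}. For groups of Lie type one can now start instead from the uniform character bound of Larsen and Tiep \cite{LT}, which itself rests on \cite{GLT} and so on Deligne--Lusztig theory. The same bounds enter the more general work \cite{GLPS, Li} on products of conjugates of arbitrary subsets.

Our purpose is to prove Theorem \ref{main} without any of these results. The main observation is that the product of two conjugacy classes of large support contains an element acting in any prescribed way on a fixed large subspace, or on a fixed large set of points. For a suitable action, the conjugates of this one element fill out a translate of a large set $X$ which does not depend on the two classes. Boundedly many conjugates of $X$ have product $G$, and the theorem follows.

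Besides the classification and the basic geometry of the classical groups, we quote four results. They are Warning's bound for the number of zeros of polynomials, the fact that an even permutation is a product of two full cycles, the factorization of a group of Lie type into Sylow subgroups and, for bounded rank only, Gluck's bound on character ratios. Each is stated where it is needed.

Several ideas are borrowed. Supports are used to measure conjugacy classes in \cite{LS}, and their growth in products is studied in \cite{LT}. Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} also pass through translates of a large abelian subgroup whose conjugates multiply to $G$; they reach that subgroup by Fourier analysis, starting from very dense sets. Prescribing part of a product of two matrices is in the spirit of Sourour \cite{So}. Lemmas \ref{altb} and \ref{clb} are decompositions of a familiar kind, see \cite{LNS, N}, and the last step of Lemma \ref{clb} uses a device of Nikolov \cite{N}. We prove both lemmas here.

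We do not try to make $c$ small, and we do not recover the additional result \cite[Theorem 1.3]{MP} on products of three or eight very large sets.

Throughout, normal subsets are non-empty, maps act on the left, and ``bounded'' means bounded by an absolute constant. Normal subsets commute with each other, so we may reorder and group the $S_{i}$ freely. If some of them have product $G$, then so do all of them together.

\section{Groups of bounded rank}

This section disposes of the groups of bounded order or bounded rank by a standard calculation. We need the following form of the estimates in \cite{Gl}.

\begin{lemma}[Gluck]
\label{gluck}
There is an absolute constant $\gamma > 0$ such that if $G$ is a finite simple group of Lie type over the field with $q$ elements, then $|\chi(x)| \leq q^{-\gamma} \chi(1)$ for all $1 \neq x \in G$ and $1 \neq \chi \in \mathrm{Irr}(G)$.
\end{lemma}

\begin{lemma}
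\label{bounded}
For any fixed $n_{0}$, it is enough to prove Theorem \ref{main} for alternating groups of degree $n \geq n_{0}$ and classical groups of dimension $n \geq n_{0}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the maximum of $|\chi(x)|/\chi(1)$ over $x \neq 1$ and irreducible $\chi \neq 1$. As $G$ is simple, $\rho < 1$. By the formula of Frobenius, $g \in G$ lies in the product of the classes of $x_{1}, \ldots , x_{N}$ if
$$\sum_{\chi \in \mathrm{Irr}(G)} \frac{\chi(x_{1}) \cdots \chi(x_{N}) \chi(g^{-1})}{\chi(1)^{N-1}} \neq 0.$$
If no $x_{i}$ is $1$, the non-trivial characters contribute at most $\rho^{N} \sum_{\chi \neq 1} \chi(1)^{2} < \rho^{N} |G|$ in absolute value. So any $N$ non-trivial classes have product $G$ when $\rho^{N}|G| \leq 1$.

For $G$ of Lie type of rank $r$ we have $|G| \leq q^{8r^{2}}$, so any $N \geq 8r^{2}/\gamma$ will do. By the classification, the groups excluded in the lemma are groups of Lie type of rank bounded in terms of $n_{0}$, together with finitely many others. Hence one $N$ serves for all of them. Finally, at least $c$ of the $S_{i}$ contain a non-trivial class, so we may take $c \geq N$.
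\end{proof}

From now on $n$ is sufficiently large and $G = H/Z(H)$, where $H$ is $\Alt(n)$ or one of $\SL(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$, $\Omega(V)$. Here $V$ has dimension $n$ over a field $F$ of order $q$ and characteristic $p$. In the unitary case $q$ is a square, and for orthogonal groups of odd dimension $q$ is odd.

The form $(\ ,\ )$ on $V$ is linear in the first variable. It is non-degenerate, except in the linear case, where we take it to be zero. A vector $v$ is singular if $(v,v) = 0$ and, in the orthogonal case, the quadratic form vanishes at $v$. We use two standard consequences of Witt's lemma; see \cite[Chapter 2]{KL}.
\begin{enumerate}
\item[(W1)] Every linear isomorphism between totally singular subspaces of dimension at most $n/4$ is induced by an element of $H$.
\item[(W2)] Every orbit of $H$ on the non-zero vectors of $V$, or of its dual $V^{*}$, has at least $q^{n-2}$ elements.
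\end{enumerate}

\section{Small normal sets}

Here we group the given sets into products which contain elements of large support.

For $x \in \Alt(n)$ let $\nu(x)$ be the number of points moved by $x$. For $x$ in a classical group $H$ let $\nu(x)$ be the least rank of $x - \lambda$ with $\lambda \in F$. For a normal subset $S$ of $H$ put $\nu(S) = \max_{x \in S} \nu(x)$. Call $S$ \emph{large} if $\nu(S) \geq n/4$.

\begin{lemma}
\label{size}
The image in $G$ of a normal subset $S$ of $H$ has at most $|G|^{12 \nu(S)/n}$ elements.
\end{lemma}

\begin{proof}
Put $s = \nu(S)$. If $s = 0$, the image is trivial, so let $s \geq 1$. In the alternating case $|S| \leq \binom{n}{s} s! \leq n^{s}$ and $|G| \geq n^{n/2}$. In the classical case each element of $S$ is a scalar plus the product of an $n \times s$ matrix and an $s \times n$ matrix. Thus $|S| \leq q^{1+2ns} \leq q^{3ns}$, while $|G| \geq q^{n^{2}/4}$.
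\end{proof}

\begin{lemma}
\label{add}
If $S$ and $T$ are normal subsets of $H$ and neither is large, then $\nu(ST) \geq \nu(S) + \nu(T)$.
\end{lemma}

\begin{proof}
Take $x \in S$ and $y \in T$ with $\nu(x) = \nu(S) = s$ and $\nu(y) = \nu(T) = t$. In the alternating case, conjugate $y$ so that $x$ and $y$ move disjoint sets of points.

In the classical case let $a = x - \lambda$ and $b = y - \mu$ have ranks $s$ and $t$. Note that $\lambda \mu \neq 0$ and $s + t < n/2$. By (W2), a random $g \in H$ maps some non-zero vector of $\im b$ into $\im a$ with probability at most $q^{s+t}/q^{n-2} < 1/2$. The same estimate holds for the annihilators of $\ker b$ and $\ker a$ in $V^{*}$. After conjugating $y$ we may therefore assume that
$$\im a \cap \im b = 0 \quad \text{and} \quad \ker a + \ker b = V.$$
By the first equality, the kernel of $xy - \lambda\mu = ay + \lambda b$ is $\ker (ay) \cap \ker b = \ker a \cap \ker b$. By the second, it has codimension $s+t$. Since $s + t < n/2$, it is the largest eigenspace of $xy$, and $\nu(xy) = s+t$.
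\end{proof}

\begin{lemma}
\label{reduce}
Theorem \ref{main} holds if there is an absolute constant $N$ such that the product of any $N$ large normal subsets of $H$ maps onto $G$.
\end{lemma}

\begin{proof}
Replace the $S_{i}$ by their preimages in $H$. Lemma \ref{size} gives $\sum_{i} \nu(S_{i}) \geq cn/12$. As long as two of the sets are not large, replace them by their product. By Lemma \ref{add} the sum does not decrease. Since $\nu$ never exceeds $n$, we end with at least $c/12$ sets, of which all but at most one are large. Take $c \geq 12(N+1)$.
\end{proof}

\section{Large normal sets}

We now reduce the problem to finding one suitable subset of $H$. A translate of $X \subseteq H$ is a set $aX$ with $a \in H$.

\begin{lemma}
\label{pattern}
To prove Theorem \ref{main} it suffices to find, in each $H$, a subset $X$ with the following properties.
\begin{enumerate}
\item[(A)] The product of any two large normal subsets of $H$ contains a translate of $X$.
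\item[(B)] Some product of boundedly many conjugates of $X$ maps onto $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A normal set containing a translate of $X$ contains a translate of each conjugate of $X$. Moreover, if $A$ and $B$ are normal with $aY \subseteq A$ and $bY' \subseteq B$, then $Y'b \subseteq B$. Hence $aYY'b \subseteq AB$, and so $baYY' \subseteq AB$.

By (A) and induction, any product of $2N$ large normal sets thus contains a translate of $X^{g_{1}} \cdots X^{g_{N}}$, for all $g_{1}, \ldots , g_{N} \in H$. Now apply (B) and Lemma \ref{reduce}.
\end{proof}

For the rest of the paper fix an odd integer $d$ with $n/50 \leq d \leq n/48$. Every large normal set contains an element $x$ with $\nu(x) \geq 12d$.

\section{Alternating groups}

Let $H = \Alt(n)$, and let $X \subseteq H$ be the set of all $d$-cycles on $\{1, \ldots , d\}$.

\begin{lemma}
\label{alta}
The set $X$ has property {\rm (A)}.
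\end{lemma}

\begin{proof}
Let $S$ and $T$ be large, and take $x \in S$ and $y \in T$ each moving at least $12d$ points. Choosing alternate points along the cycles of $x$, we find a set $W = \{w_{1}, \ldots , w_{d+2}\}$ disjoint from $xW$. In the same way we find $W' = \{w'_{1}, \ldots , w'_{d+2}\}$ disjoint from $yW'$. Let $h$ be a permutation of $W$ with one $d$-cycle and two fixed points. As $H$ is $(n-2)$-transitive, some $g \in H$ satisfies
$$g w'_{i} = x w_{i} \quad \text{and} \quad g y w'_{i} = h w_{i} \quad \text{for all } i.$$
Then $z = gyg^{-1}x$ lies in $TS = ST$ and agrees with $h$ on $W$.

Having two fixed points, $z$ commutes with a transposition, so $ST$ contains all its conjugates in $\Sym(n)$. Since $z$ has a $d$-cycle, these include all elements of $z_{0}X$ for some $z_{0}$ fixing $1, \ldots , d$.
\end{proof}

\begin{lemma}
\label{altb}
The set $X$ has property {\rm (B)}.
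\end{lemma}

\begin{proof}
Every even permutation of $d$ points is a product of two $d$-cycles \cite{B}, so $X^{2} = \Alt(d)$. We show that $\Alt(m+t)$ is a product of three conjugates of $\Alt(m)$ whenever $m \geq 4$ and $t \leq m/2$. As $n \leq 50d$, a bounded number of such steps leads from $\Alt(d)$ to $\Alt(n)$.

Let $A$ and $B$ be the pointwise stabilizers in $\Alt(m+t)$ of disjoint $t$-sets $I$ and $J$. Each is $t$-transitive on the remaining $m$ points. Let $g \in \Alt(m+t)$. At least $t$ points lie outside $I \cup J$, so there is $a \in A$ with $agI \cap J = \emptyset$. Then there is $b \in B$ such that $bag$ fixes $I$ pointwise. Hence $g \in ABA$.
\end{proof}

By Lemma \ref{pattern}, Theorem \ref{main} holds for alternating groups.

\section{Classical simple groups}

It remains to find $X$ when $H$ is classical. We follow the previous section, with totally singular subspaces in place of sets of points. The following is proved in \cite{W}.

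\begin{lemma}[Warning]
\label{warning}
Suppose that some polynomials in $m$ variables over the field with $q$ elements have a common zero, and that their degrees add up to at most $D$. Then they have at least $q^{m-D}$ common zeros.
\end{lemma}

\begin{lemma}
\label{move}
If $x \in H$ and $\nu(x) \geq 12d$, then there is a subspace $W$ of dimension $2d$ such that $W + xW$ is totally singular of dimension $4d$.
\end{lemma}

\begin{proof}
We add one vector at a time. Suppose that $\dim W = j < 2d$ and that $Y = W + xW$ is totally singular of dimension $2j$. The subspace $Y + \langle v, xv \rangle$ is totally singular provided that
$$v \in Y^{\perp} \cap x^{-1}Y^{\perp}, \qquad v \text{ is singular}, \qquad (v,xv) = 0.$$
The first condition defines a subspace of codimension at most $4j$. The others amount to at most two homogeneous quadratic equations over $F$ or, in the unitary case, three over the subfield of order $\sqrt{q}$. By Lemma \ref{warning}, at least $q^{n-4j-4}$ vectors satisfy all three conditions.

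If $v$ and $xv$ are dependent modulo $Y$, then $(\alpha + \beta x)v \in Y$ for one of the $q+1$ points $(\alpha : \beta)$ of the projective line over $F$. Each $\alpha + \beta x$ has rank at least $12d \geq 6j+6$. So the number of such $v$ is at most
$$(q+1) \, q^{2j} q^{n-6j-6} < q^{n-4j-4}.$$
Hence some $v$ satisfies the three conditions and has $v$, $xv$ independent modulo $Y$. Replace $W$ by $W + \langle v \rangle$.
\end{proof}

\begin{lemma}
\label{prescribe}
Let $S$ and $T$ be large normal subsets of $H$, let $W$ be a totally singular subspace of dimension $2d$, and let $h \in \GL(W)$. Then some $z \in ST$ agrees with $h$ on $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{move} and (W1) there are $x \in S$ and $y \in T$ such that $W + xW$ and $W + yW$ are both totally singular of dimension $4d$. By (W1) again, some $g \in H$ satisfies $gw = xw$ and $gyw = hw$ for all $w \in W$. Take $z = gyg^{-1}x$.
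\end{proof}

We next define $X$. Outside the linear case write $V = (M \oplus M') \perp V_{0}$. Here $\dim V_{0} \leq 2$, and $M$, $M'$ are maximal totally singular subspaces with bases $e_{1}, \ldots , e_{m}$ and $f_{1}, \ldots , f_{m}$ such that $(f_{j}, e_{i}) = \delta_{ij}$. In the linear case let $M = V$, with basis $e_{1}, \ldots , e_{m}$, and let $M' = V_{0} = 0$. We identify $\SL(M)$ with the corresponding subgroup of $H$ which preserves $M$ and $M'$ and is trivial on $V_{0}$.

For $I \subseteq \{1, \ldots , m\}$ put $M_{I} = \langle e_{i} : i \in I \rangle$. For disjoint $I$ and $J$ let $E_{I,J} \leq \SL(M)$ be the abelian group of matrices $1 + a$ with $a$ supported on $I \times J$. Outside the linear case put
$$Z_{I} = \{ g \in H : (g-1)V \subseteq M_{I} \}.$$
This group consists of the maps
$$v \mapsto v + \sum_{i,j \in I} b_{ij} (v,e_{j}) e_{i},$$
where the matrix $b$ is symmetric, skew-Hermitian or alternating according as $H$ is symplectic, unitary or orthogonal. Multiplication in $Z_{I}$ is addition of these matrices.

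Let $X = E_{\{1, \ldots , d\}, \{d+1, \ldots , 2d\}}$ in the linear case, and $X = Z_{\{1, \ldots , 2d\}}$ otherwise.

\begin{lemma}
\label{cla}
The subgroup $X$ has property {\rm (A)}.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be large. It is enough to find $z \in ST$ which normalizes a conjugate $X'$ of $X$ and centralizes no non-identity element of $X'$. For then the conjugates $u^{-1}zu$ with $u \in X'$ are distinct and lie in $zX'$, whence $zX' \subseteq ST$. We obtain $z$ from Lemma \ref{prescribe} with $W = M_{\{1, \ldots , 2d\}}$ and a suitable $h$.

Outside the linear case let $h$ be multiplication by a primitive element $\omega$ of the field of order $q^{2d} = p^{f}$, this field being identified with $W$. Then $z$ normalizes $X$ and acts on it by $b \mapsto h b \bar{h}^{\mathrm{T}}$. The bar denotes the field involution in the unitary case and is trivial otherwise. On the space of all $2d \times 2d$ matrices, every eigenvalue of this map has the form $\omega^{p^{i} + p^{j}}$. None equals $1$, because $p^{f} - 1 > p^{l} + 1$ for $0 \leq l < f$. So we may take $X' = X$.

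In the linear case write $W = W_{1} \oplus W_{2}$ with both summands of dimension $d$. Let $h$ be trivial on $W_{1}$, and let it preserve $W_{2}$ and fix no non-zero vector there. Then $(z-1)V$ contains $W_{2}$ and has codimension at least $d$. Choose a subspace $K \supseteq (z-1)V$ of codimension $d$. The group
$$X' = \{ 1 + \varphi : \varphi \in \mathrm{End}(V), \ \varphi V \subseteq W_{2}, \ \varphi K = 0 \}$$
is conjugate to $X$. As $z$ is trivial on $V/K$, we have $z \varphi z^{-1} = h \varphi$, and this differs from $\varphi$ unless $\varphi = 0$.
\end{proof}

For property (B) we use \cite[Theorem D]{LP}. (Four factors are now known to suffice \cite{GLMS, Sm}.)

\begin{lemma}[Liebeck, Pyber]
\label{sylow}
A finite simple group of Lie type in characteristic $p$ is a product of $25$ of its Sylow $p$-subgroups.
\end{lemma}

\begin{lemma}
\label{clb}
The subgroup $X$ has property {\rm (B)}.
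\end{lemma}

\begin{proof}
Call a subset of $H$ \emph{short} if it lies in a product of boundedly many conjugates of $X$. Conjugates and bounded products of short sets are short. By Lemma \ref{sylow} it suffices to show that a Sylow $p$-subgroup of $H$ is short.

Let $U \leq \SL(M)$ be the upper unitriangular group. In the linear case $U$ is a Sylow $p$-subgroup. In the other cases $UQ$ is one, where $Q$ is the unipotent radical of the stabilizer of $M$ in $H$.

\smallskip
\emph{Step 1: all the groups $E_{I,J}$ and $Z_{I}$ are short.} Cut the index sets into at most $50$ pieces of size at most $d$. This reduces the claim to $E_{I,J}$ with $|I|, |J| \leq d$ and to $Z_{I}$ with $|I| \leq 2d$. In the linear case a reordering of the basis conjugates $E_{I,J}$ into $X$. In the other cases, as $g$ runs over the group in question, $(g-1)V$ stays inside $\langle e_{i}, f_{j} : i \in I, \ j \in J \rangle$ or $M_{I}$ respectively. These subspaces are totally singular of dimension at most $2d$, so the group is conjugate into $X$ by (W1).

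\smallskip
\emph{Step 2: $U$ is short.} Divide $\{1, \ldots , m\}$ into three intervals of size at most $m/2$. Then $U$ is a product of three groups $E_{I,J}$ and the three unitriangular groups $U_{I} \leq \SL(M_{I})$ of the intervals. So it is enough to treat one such $U_{I}$.

Choose $J$ disjoint from $I$ with $|J| = |I|$, and use block matrices on $M_{I} \oplus M_{J}$. For $a \in \GL(M_{I})$ put
$$w(a) = \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix} \begin{pmatrix} 1 & 0 \\ -a^{-1} & 1 \end{pmatrix} \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix}, \qquad
D(a) = w(a) w(-1) = \begin{pmatrix} a & 0 \\ 0 & a^{-1} \end{pmatrix}.$$
As in Whitehead's lemma, $D(a)D(b)D(a^{-1}b^{-1}) = \mathrm{diag}(aba^{-1}b^{-1}, 1)$. By Step 1, the set of commutators of $\GL(M_{I})$ is therefore short.

Let $t \in U_{I}$ be the unipotent Jordan block. If $u \in U_{I}$ has zero superdiagonal, then all superdiagonal entries of $ut$ equal $1$. Hence $ut$ is conjugate to $t$ in $\GL(M_{I})$, and $u$ is a commutator. The superdiagonal of an arbitrary element of $U_{I}$ can be cleared by multiplying by one element of $E_{I_{0},I_{1}} \cap U_{I}$ and one of $E_{I_{1},I_{0}} \cap U_{I}$, where $I_{0}$ and $I_{1}$ are the sets of even and odd members of $I$. Thus $U_{I}$ is short.

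\smallskip
\emph{Step 3: outside the linear case, $Q$ is short.} The map $g \mapsto (g-1)|_{V_{0}}$ is an $\SL(M)$-equivariant homomorphism from $Q$ onto $\mathrm{Hom}(V_{0}, M)$, which is a direct sum of at most two copies of $M$. Its kernel $Z_{\{1, \ldots , m\}}$ is short by Step 1.

Fix one of the copies and $j \in \{1,2\}$, and let $r \in Q$ map to the vector $e_{j}$ of that copy. Put $I = \{1, \ldots , m\} \setminus \{j\}$ and $E = E_{I, \{j\}}$. The subset $\{ u r u^{-1} r^{-1} : u \in E \}$ of $Q$ is short, as it lies in $E \cdot rEr^{-1}$. Its image is the hyperplane $\{ ue_{j} - e_{j} : u \in E \} = M_{I}$ of the chosen copy. The hyperplanes for $j = 1$ and $j = 2$ have sum $M$. Hence $Q$ is the product of the kernel and at most four short sets.
\end{proof}

Lemmas \ref{pattern}, \ref{cla} and \ref{clb} settle the classical groups, and Theorem \ref{main} is proved.

\end{document}
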